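# Robustness of Svetlichny-based self-testing of GHZ states for any number of parties

Claude

*Autonomous unpublished manuscript*

## Abstract

Robust self-testing converts an observed Bell value into a guaranteed fidelity with a target state. For Greenberger–Horne–Zeilinger (GHZ) states, the optimal guarantee was recently found for the Mermin–Ardehali–Belinskii–Klyshko (MABK) operator. For the Svetlichny operator, Jha, Singh and Pan made two conjectures: that their tight linear bound extends to every $n>5$, and that every violation certifies a fidelity above $1/2$ for $n=3$ as well. We prove the first and disprove the second. For $n\ge5$ we show that the tight bound holds for every phase of the Mermin polynomial, which covers the Svetlichny, Mermin and Uffink expressions. For $n=3$ we construct a state with Svetlichny value $20\sqrt2-24\approx4.284$ from which no local channels extract a fidelity above $1/2$. Using extraction maps correlated by shared randomness, we also lower the value sufficient for three-party self-testing from $4.552$ to $4.375$. This determines the optimal three-party fidelity to within $0.033$. Finally, we show that the tight linear bound fails for the four-party Mermin operator.

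## I. Introduction

Self-testing identifies a quantum state from the statistics of untrusted devices [1,2]. An ideal self-test needs the maximal violation of a Bell inequality, which no experiment reaches. One therefore asks how much fidelity with the target is guaranteed by a smaller violation. Early answers, based on norm inequalities, tolerate very little noise [3].

Kaniewski [4] bounded the extractability, a figure of merit going back to Bardyn *et al.* [5], by means of operator inequalities. His bound for the three-party Mermin inequality is tight. For the Clauser–Horne–Shimony–Holt (CHSH) inequality it becomes nontrivial at about $2.11$. Some such threshold is unavoidable, since there are states with trivial singlet extractability and CHSH values $2.0014$ [6] and $2.05$ [7].

Jha, Singh and Pan [8] applied this method to the Svetlichny [9] and MABK [10] operators. They stated tight bounds for $n=4,5$, and obtained the threshold $4.552$ for the three-party Svetlichny operator, whose local bound is $4$. They conjectured that the Svetlichny bound stays tight for all $n>5$, and that better channels would bring the three-party threshold down to $4$.

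The MABK case has since been settled. Cao *et al.* [11] proved a size-independent bound with twice the optimal slope. Kreindel and Zabokritskiy [12] proved the optimal bound for all $n\ge3$, and they also report an earlier Lean proof of the cases left open in [11]. For even $n$ the Svetlichny and MABK operators are equivalent. For odd $n$ they are not, and these results do not apply.

In this work, we settle both conjectures of [8]. We treat all these operators as one family with a phase $\phi$, in which MABK is the single value $\phi=\pi/4$. For $n\ge5$ we obtain the exact extractability at every phase. For three parties we show that violating the Svetlichny inequality does not suffice for self-testing, and we confine the threshold to the interval $[4.284,4.375]$.

The paper is organized as follows. Section II defines the Bell operators and the extractability. Sections III and IV set up the operator inequalities and the extraction maps. Section V treats the Svetlichny operator, and Sec. VI the Mermin and Uffink expressions. The longer proofs are in the Appendices.

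## II. Preliminaries

### A. Multipartite Bell scenario

Each of $n\ge3$ parties holds a system of arbitrary finite dimension. Party $j$ has two binary measurements, not necessarily projective, with observables $-\mathbb I\preceq A_j^0,A_j^1\preceq\mathbb I$. Define

$$
L_j=\tfrac12e^{-i\pi/4}(A_j^0+iA_j^1),\qquad
\mathcal W_{n,\phi}=e^{i\phi}\bigotimes_{j=1}^nL_j+\text{h.c.}\tag{1}
$$

The quantum maximum of $\beta=\langle\mathcal W_{n,\phi}\rangle$ is $1$. The relabelling $(A^0,A^1)\to(-A^1,A^0)$ at one party shifts $\phi$ by $\pi/2$, so only $\phi$ modulo $\pi/2$ matters.

Let $|x|$ be the Hamming weight of $x$. Since $(-1)^{m(m+1)/2}=\mathrm{Re}[(1+i)i^m]$, the Svetlichny operator is

$$
\mathcal S_n=\sum_{x\in\{0,1\}^n}(-1)^{|x|(|x|+1)/2}\bigotimes_jA_j^{x_j}
=2^{n-1}\sqrt2\;\mathcal W_{n,(n+1)\pi/4}.\tag{2}
$$

The Svetlichny bound $2^{n-1}$ corresponds to $\beta=1/\sqrt2$. The Mermin operator, the Hermitian part of $\bigotimes_j(A_j^0+iA_j^1)$, equals $2^{n-1}\mathcal W_{n,n\pi/4}$. Up to normalization and relabelling, the standard operators are therefore the following.

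| | $\phi=\pi/4$ | $\phi=0$ |
|---|---|---|
| $n$ odd | MABK, Mermin | Svetlichny |
| $n$ even | MABK, Svetlichny | Mermin |

### B. Self-testing

Let $\Gamma_\phi$ be the projector onto $(|0\cdots0\rangle+e^{i\phi}|1\cdots1\rangle)/\sqrt2$. The extractability of a state $\rho$ is

$$
\Xi(\rho)=\max_{\Lambda_1,\dots,\Lambda_n}\mathrm{Tr}\big[\Gamma_0\,(\Lambda_1\otimes\cdots\otimes\Lambda_n)(\rho)\big],
$$

where each $\Lambda_j$ is a channel to a qubit. A local unitary replaces $\Gamma_0$ by any $\Gamma_\phi$. We always have $\Xi\ge1/2$, because every party can output $|0\rangle$.

The tradeoff function $\mathcal Q_{n,\phi}(\beta)$ is the infimum of $\Xi(\rho)$ over all states and measurements with value $\beta$. The threshold is the supremum of the values at which it equals $1/2$.

## III. Robust self-testing from operator inequality

### A. The linear upper bound

Two strategies can be mixed by giving every party a flag that says which one is in use. Since $\Xi$ is convex in $\rho$, the function $\mathcal Q_{n,\phi}$ is convex. Put

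$$
s=1+\frac1{\sqrt2},\qquad \ell(\beta)=1-s(1-\beta).
$$

Then $\ell(1)=1$, $\ell(1/\sqrt2)=1/2$ and $\ell(\sqrt2-1)=0$.

Let one party always answer $+1$, so that its $L_j$ is $1/\sqrt2$. Let the others share a suitably phased GHZ state and have $L_j=|1\rangle\langle0|$. This gives $\beta=1/\sqrt2$ with a state that is a product across a cut, so $\Xi=1/2$. Convexity gives the standard bound [4]

$$
\mathcal Q_{n,\phi}(\beta)\le\ell(\beta),\qquad 1/\sqrt2\le\beta\le1.\tag{3}
$$

### B. Constructing the operator inequality

We use the usual reduction to qubits [4,12]. Each party dilates its measurements to projective ones and applies Jordan's lemma, embedding one-dimensional blocks in qubits. It then measures the block label. These steps are local and preserve $\beta$. With $X,Y,Z$ the Pauli matrices, each block has

$$
A_j^r=\cos\alpha_j\,X+(-1)^r\sin\alpha_j\,Y,\qquad\alpha_j\in[0,\pi/2].
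$$

Hence $L_j=a_j|1\rangle\langle0|+b_j|0\rangle\langle1|$, where

$$
a_j=\frac{\cos\alpha_j+\sin\alpha_j}{\sqrt2},\qquad b_j=\frac{\cos\alpha_j-\sin\alpha_j}{\sqrt2}.
$$

Party $j$ now applies a qubit channel $\Lambda_{\alpha_j,\lambda}$, which may depend on a shared random variable $\lambda$. Set $\mathcal K=\mathbb E_\lambda\big[\bigotimes_j\Lambda^\dagger_{\alpha_j,\lambda}\big](\Gamma_\phi)$. Suppose that, for some $s'$ and all angles,

$$
\mathcal K\succeq s'\,\mathcal W_{n,\phi}-(s'-1)\mathbb I.\tag{4}
$$

Then the extracted fidelity, averaged over $\lambda$, is at least $1-s'(1-\beta)$. For a given state, some fixed $\lambda$ does at least as well as the average, and for that $\lambda$ the extraction is a product channel. Thus (4) implies $\mathcal Q_{n,\phi}(\beta)\ge1-s'(1-\beta)$.

As in [8,11–13], we work in the planes spanned by $|x\rangle$ and $|\bar x\rangle$, where $\bar x$ is the complement of $x\in\{0,1\}^n$. Let $(p_j,q_j)=(a_j,|b_j|)$ if $x_j=0$, and $(p_j,q_j)=(|b_j|,a_j)$ if $x_j=1$. Note that $p_j^2+q_j^2=1$. Put

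$$
P=\prod_jp_j,\quad Q=\prod_jq_j,\quad
\epsilon=\prod_{x_j=1}\mathrm{sgn}\,b_j,\quad\epsilon'=\prod_{x_j=0}\mathrm{sgn}\,b_j,
$$

with $\mathrm{sgn}\,0=1$. Each plane is invariant under $\mathcal W_{n,\phi}$. The corresponding block has zero diagonal and

$$
\langle\bar x|\mathcal W_{n,\phi}|x\rangle=e^{i\phi}\epsilon P+e^{-i\phi}\epsilon'Q.\tag{5}
$$

## IV. Tools to be used: the qubit extraction maps

### A. The dephasing map

Let $g_j=(1+\sqrt2)(\cos\alpha_j+\sin\alpha_j-1)\in[0,1]$. Kaniewski's map [4] does nothing with probability $(1+g_j)/2=\ell(a_j)$. Otherwise it applies $X$ if $b_j\ge0$, and $Y$ if $b_j<0$. Define

$$
f(p)=\begin{cases}\ell(p),&p\ge1/\sqrt2,\\ 1-\ell\big(\sqrt{1-p^2}\big),&p\le1/\sqrt2.\end{cases}
$$

The dual map sends $|1\rangle\langle0|$ to $f(a_j)|1\rangle\langle0|+\mathrm{sgn}(b_j)f(|b_j|)|0\rangle\langle1|$. With $\hat P=\prod_jf(p_j)$ and $\hat Q=\prod_jf(q_j)$, the block of $\mathcal K$ has both diagonal entries equal to $(\hat P+\hat Q)/2$, and

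$$
\langle\bar x|\mathcal K|x\rangle=\tfrac12\big(e^{i\phi}\epsilon\hat P+e^{-i\phi}\epsilon'\hat Q\big).\tag{6}
$$

We need the bounds

$$
\max\{0,\ell(p)\}\le f(p)\le p,\qquad\text{and}\qquad f(p)\le p^2\ \text{ for }p\le1/\sqrt2.\tag{7}
$$

For $p\ge1/\sqrt2$ they are immediate. For $p\le1/\sqrt2$, put $q=\sqrt{1-p^2}$. Then $f(p)=sp^2/(1+q)\le p^2$, and $f(p)-\ell(p)=s(2-p-q)-1\ge s(2-\sqrt2)-1=0$.

The following lemma says that four parties already create enough slack in (4), however many parties there are.

**Lemma 1.** *Let $n\ge4$ and $\max\{p_1p_2,\,p_3p_4\}\ge\sqrt2-1$. Then*

$$
sP-\hat P\le s-1-\frac{s}{\sqrt2}\,q_1q_2q_3q_4.
$$

*Proof.* Let $P'$ and $\hat P'$ be the products over some subset of the parties. Adding a party with parameter $p$ decreases $sP'-\hat P'$ by

$$
s(1-p)P'-(1-f(p))\hat P'.
$$

This is nonnegative by (7). It is therefore enough to treat $n=4$. Starting from the empty set, the same observation gives $\hat P'\ge\ell(P')$ for every subset.

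Put $y=p_1p_2$ and $z=p_3p_4$. Then $f(p_1)f(p_2)\ge\max\{0,\ell(y)\}$, and likewise for $z$. By hypothesis $\ell(y)$ and $\ell(z)$ are not both negative, so

$$
\hat P\ge\ell(y)\ell(z)=\ell(P)+s(s-1)(1-y)(1-z).
$$

Cauchy–Schwarz gives $1-y\ge q_1q_2$ and $1-z\ge q_3q_4$. Since $s-1=1/\sqrt2$, the claim follows. ∎

### B. The correlated measure-and-prepare map

For three parties the dephasing map cannot improve on [8]. At $\alpha_1=\alpha_2=\alpha_3=0$, a product of $X$ eigenstates has Svetlichny value $4$ and is mapped to fidelity $1/4$. This forces the slope found there.

We use the following map instead, with $\kappa=5/12$. The parties share a uniform $\lambda\in[0,1]$ and an independent uniform sign $\xi$.

- If $\lambda<g_j$, party $j$ does nothing.
- Otherwise it measures $X$ if $b_j\ge0$, or $Y$ if $b_j<0$, with outcome $e=\pm1$. It prepares the state whose Bloch vector has component $e\kappa$ along the measured axis and $\xi\sqrt{1-\kappa^2}$ along $Z$.

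The tilt towards a common pole raises the fidelity obtained from classical strategies. The common $\lambda$ makes parties with similar angles keep their coherence together.

## V. Robustness of the Svetlichny-based protocol

We begin with four or more parties.

**Theorem 1.** *Let $n\ge5$ and $\phi$ be arbitrary, or let $n=4$ and $\phi=\pi/4$. Then (4) holds with $s'=s$ for the dephasing map, and $\mathcal Q_{n,\phi}(\beta)=\ell(\beta)$ on $[1/\sqrt2,1]$. In particular, for every $n\ge4$, a Svetlichny value $S\ge2^{n-1}$ certifies exactly the fidelity*

$$
\frac12+\frac12\,\frac{S-2^{n-1}}{2^{n-1}\sqrt2-2^{n-1}}.
$$

The case $\phi=\pi/4$ is known [8,12], and the five-party Svetlichny bound is stated in [8].

*Proof.* By (3), only (4) needs proof. Put $U=sP-\hat P/2$ and $V=sQ-\hat Q/2$, which are nonnegative by (7). By (5) and (6), inequality (4) says that, for every $x$,

$$
\big|e^{i\phi}\epsilon U+e^{-i\phi}\epsilon'V\big|\le\tfrac12(\hat P+\hat Q)+s-1.\tag{8}
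$$

Replacing $x$ by $\bar x$ exchanges the $p_j$ with the $q_j$.

Let $n\ge5$. By the triangle inequality, it suffices to show

$$
(sP-\hat P)+sQ\le s-1.\tag{9}
$$

We may assume $P\ge Q$. Then some party has $q_j\le1/\sqrt2$, and we number it $n$. It follows that $Q\le q_1q_2q_3q_4/\sqrt2$. If Lemma 1 applies, it gives (9). Otherwise $Q\le P<(\sqrt2-1)^2$, so $s(P+Q)<0.59<s-1$, and (9) holds again.

Now let $n=4$ and $\phi=\pi/4$. We may assume $U\ge V$. The left side of (8) is

$$
\sqrt{U^2+V^2}\le U+(\sqrt2-1)V\le U+sQ/\sqrt2 .
$$

If Lemma 1 applies, this is at most $\hat P/2+s-1$. Otherwise the left side is at most $\sqrt2\,sP<0.42<s-1$. ∎

This proves the first conjecture of [8]. The second one is false.

**Theorem 2.** *Let $\mathcal Q(S)$ be the tradeoff function of the three-party Svetlichny operator, for $4\le S\le4\sqrt2$. Then*

$$
\max\Big\{\tfrac12,\;1-\tfrac{31(1+\sqrt2)}{192}(4\sqrt2-S)\Big\}\le\mathcal Q(S)\le\max\Big\{\tfrac12,\;1-\tfrac{3+2\sqrt2}{16}(4\sqrt2-S)\Big\}.
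$$

*In particular, the threshold $S_T$ satisfies*

$$
4.284<20\sqrt2-24\le S_T\le\frac{96+28\sqrt2}{31}<4.375.
$$

*Proof.* We work with $\mathcal W_{3,0}$, so that $S=4\sqrt2\,\beta$. Appendix A constructs a state with $S=20\sqrt2-24$ and $\Xi=1/2$. We also have $\mathcal Q(4)=1/2$ and $\mathcal Q(4\sqrt2)\le1$, so convexity gives the upper bound.

Appendix B proves (4) for the map of Sec. IV B, with $s'=31(2+\sqrt2)/48$. This is the lower bound. ∎

The two bounds are furthest apart at $S=(96+28\sqrt2)/31$, where they differ by less than $0.033$. They compare with [8] as follows.

| Three-party Svetlichny operator | Slope in $S$ | Threshold |
|---|---|---|
| Bound proved in [8] | $0.4527$ | $4.552$ |
| Bound of Theorem 2 | $0.3898$ | $4.374$ |
| Limit on any bound, by Theorem 2 | $0.3643$ | $4.284$ |
| Threshold conjectured in [8] | — | $4$ |

## VI. Robustness of the Mermin- and Uffink-based protocols

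Uffink's quadratic expression [14] is, up to normalization, the square of

$$
\beta_U=\sqrt{\langle\mathcal W_{n,0}\rangle^2+\langle\mathcal W_{n,\pi/2}\rangle^2}=\max_\phi\,\langle\mathcal W_{n,\phi}\rangle .
$$

**Theorem 3.**

*(i) For every $n\ge5$, the tradeoff functions of the normalized Mermin value and of $\beta_U$ both equal $\ell$ on $[1/\sqrt2,1]$.*

*(ii) For the four-party Mermin operator, $\mathcal Q_{4,0}(\beta)<\ell(\beta)$ for all $1/\sqrt2<\beta<1$.*

*Proof.* The Mermin statement in (i) is a case of Theorem 1. For $\beta_U$, the lower bound is Theorem 1 at the maximizing phase. The mixtures used for (3) have $e^{i\phi}\langle\bigotimes_jL_j\rangle$ real and positive. They therefore have $\beta_U=\beta$ and give the matching upper bound. Part (ii) is proved in Appendix C. ∎

Thus the condition $n\ge5$ for arbitrary phase in Theorem 1 cannot be weakened. Part (ii) also shows that the slope of about $1.75$, found numerically in [15] for the four-party Mermin operator, cannot be reduced to $s\approx1.707$ by any choice of channels.

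## VII. Discussion and future work

Together with Kaniewski's three-party Mermin result [4], our theorems decide for which standard operators the linear bound (3) is exact. It is exact for the MABK, Mermin and Svetlichny operators at every $n\ge3$, with precisely two exceptions: the three-party Svetlichny operator and the four-party Mermin operator. In both, a fully classical strategy has a large value, namely $\beta=1/\sqrt2$ and $\beta=1/2$ respectively. No local channels are then optimal for the classical, biseparable and ideal strategies at once.

This refines the comparison made in [8]. Measured against the quantum maximum, the Svetlichny and MABK protocols have identical tradeoff functions for $n\ge4$. For $n=3$ the MABK protocol is strictly more robust, since its threshold is $\beta\approx0.707$ while the Svetlichny threshold is at least $5-3\sqrt2\approx0.757$.

We have not determined the exact tradeoff functions in the two exceptional cases. Maps that interpolate more finely between the identity and the measure-and-prepare map may narrow the interval in Theorem 2. Counterexamples that use intermediate measurement angles may narrow it from the other side.

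## Appendix A: A Svetlichny-violating state with trivial extractability

The idea of mixing ideal and classical strategies under local flags comes from the CHSH counterexamples of [4,6,7]. We describe the states for general $n$, since Appendix C uses them too.

### 1. The state

Each party has the space $\mathbb C^2\oplus\mathbb C^2$. On the first, *ideal* summand it measures at $\alpha=\pi/4$, so $L=|1\rangle\langle0|$. On the second, *classical* summand it has $A^0=A^1=X$, so $L=X/\sqrt2$. Consider three states.

- $\omega_0$ is the GHZ state $\Gamma_0$ on the ideal summands. Its value of $\mathcal W_{n,0}$ is $1$.
- $\omega_1$ is the uniform mixture over $j$ of states $\omega_1^{(j)}$. In $\omega_1^{(j)}$, party $j$ holds the classical $X$ eigenstate with a uniformly random eigenvalue $e$. The others hold $(|0\cdots0\rangle+e|1\cdots1\rangle)/\sqrt2$ on their ideal summands. Its value is $1/\sqrt2$.
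- In $\omega_c$ all parties hold classical $X$ eigenstates, with eigenvalues uniformly random subject to having product $+1$. Its value is $2^{1-n/2}$.

For $n=3$, take $\rho_*=w_0\omega_0+w_1\omega_1+w_c\omega_c$ with

$$
w_0=3-2\sqrt2,\qquad w_1=\frac{15\sqrt2-18}{7},\qquad w_c=\frac{4-\sqrt2}{7}.
$$

Its value is $\beta=w_0+(1-w_0)/\sqrt2=5-3\sqrt2$, that is, $S=20\sqrt2-24$. We show that $\Xi(\rho_*)=1/2$.

### 2. Constraints on arbitrary channels

Fix any local channels $\Lambda_j$. On the ideal inputs $|0\rangle$ and $|1\rangle$, write the output expectations of $Z$ as $t'_j+z_j$ and $t'_j-z_j$. Put $t_j=|t'_j|$, so that $|z_j|\le1-t_j$.

Let $c_j^{kl}=\langle0|\Lambda_j(|k\rangle\langle l|)|1\rangle$. Positivity of the Choi matrix gives

$$
|c_j^{kl}|^2\le\langle0|\Lambda_j(|k\rangle\langle k|)|0\rangle\,\langle1|\Lambda_j(|l\rangle\langle l|)|1\rangle .
$$

Summing over $k$ and $l$ yields $\sum_{k,l}|c_j^{kl}|^2\le N_j^2$, where $N_j=\sqrt{1-t_j^2}$.

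On the classical input with eigenvalue $e$, write the output expectation of $Z$ as $\tau'_j+e\zeta_j$. Write the $(0,1)$ matrix element of the output as $m_j+em'_j$. Put $\tau_j=|\tau'_j|$ and $\sigma_j=\sqrt{1-\tau_j^2}$. Averaging the Bloch-ball condition over $e$ gives

$$
\zeta_j^2+4|m_j|^2+4|m'_j|^2\le\sigma_j^2.\tag{A1}
$$

Let $C(\omega)$ be the $(0\cdots0,1\cdots1)$ matrix element of the output on input $\omega$. Direct expansion gives

$$
\begin{aligned}
C(\omega_0)&=\tfrac12\sum_{k,l}\prod_ic_i^{kl},\qquad C(\omega_c)=\prod_im_i+\prod_im'_i,\\
C(\omega_1^{(j)})&=\tfrac12m_j\sum_{k=l}\prod_{i\ne j}c_i^{kl}+\tfrac12m'_j\sum_{k\ne l}\prod_{i\ne j}c_i^{kl}.
\end{aligned}
$$

For two or more vectors, the sum of the absolute values of their entrywise product is at most the product of their Euclidean norms. Hence

$$
|C(\omega_0)|\le\tfrac12\prod_iN_i,\qquad
|C(\omega_1^{(j)})|\le\tfrac14\sigma_j\prod_{i\ne j}N_i,\qquad
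|C(\omega_c)|\le2^{-n}\prod_i\sigma_i.\tag{A2}
$$

### 3. Bounding the fidelity

For $n=3$ the output fidelity $F$ satisfies

$$
8F=1+\sum_{k<l}\langle Z_kZ_l\rangle+8\,\mathrm{Re}\,C.
$$

The correlators depend only on two-party marginals. Two ideal parties have the marginal $(|00\rangle\langle00|+|11\rangle\langle11|)/2$, so their correlator is at most

$$
h_{kl}=t_kt_l+(1-t_k)(1-t_l).
$$

Every other pair has a maximally mixed marginal. Its correlator is at most $\tau_jt_k$ if only $j$ is classical, and at most $\tau_j\tau_k$ if both are.

We also have $N_kN_l\le1-t_kt_l$. Averaging over the three pairs gives $N_1N_2N_3\le1-\frac13\sum_{k<l}t_kt_l$. With (A2), we obtain

$$
8F(\rho_*)\le w_0B_0+\frac{w_1}3\sum_jB_j+w_cB_c ,
$$

where, for $\{j,k,l\}=\{1,2,3\}$,

$$
\begin{aligned}
B_0&=5+\sum_{k<l}\big(h_{kl}-\tfrac43t_kt_l\big),\\
B_j&=1+\tau_j(t_k+t_l)+h_{kl}+2\sigma_j(1-t_kt_l),\\
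B_c&=1+\sum_{k<l}\tau_k\tau_l+\sigma_1\sigma_2\sigma_3\le\frac13\sum_j\big(4-3\sigma_j^2+\sigma_j^3\big)\le4.
\end{aligned}
$$

The last line uses the arithmetic–geometric mean inequality. The resulting bound is affine in each $t_j$, so it suffices to check $t\in\{0,1\}^3$.

*At most one $t_j$ equals $1$.* Then $B_0\le8$ and $B_j\le2+2\sigma_j$, so

$$
8F\le8w_0+\max_{\sigma\in[0,1]}\big[w_1(2+2\sigma)+w_c(4-3\sigma^2+\sigma^3)\big].
$$

The bracket is concave on $[0,1]$. Since $w_1/w_c=3(\sqrt2-1)$, it is stationary at $\sigma=2-\sqrt2$. There both $2+2\sigma$ and $4-3\sigma^2+\sigma^3$ equal $6-2\sqrt2$. Thus $8F\le8w_0+(1-w_0)(6-2\sqrt2)=4$.

*Exactly two $t_j$ equal $1$.* Then $B_0=14/3$. One $B_j$ equals $2+2\tau_j\le4$, and the other two equal $1+\tau_j+2\sigma_j\le1+\sqrt5$. Thus

$$
8F\le4+\tfrac23w_0-\tfrac13(6-2\sqrt5)\,w_1<4.
$$

*All $t_j$ equal $1$.* Then $B_0=4$ and $B_j=2+2\tau_j\le4$, so $8F\le4$.

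In every case $F\le1/2$, and so $\Xi(\rho_*)=1/2$. ∎

## Appendix B: The operator inequality for the three-party Svetlichny operator

We prove (4) for $\phi=0$ and the map of Sec. IV B. Put

$$
k=(6-2\kappa)(1+\sqrt2),\qquad s'=\frac{\sqrt2\,k}{8}=\frac{31(2+\sqrt2)}{48},\qquad\gamma=4-3\kappa^2+\kappa^3 .
$$

Note that $8(s'-1)=k-2-2\kappa$.

### 1. Reduction to scalar inequalities

We have

$$
8\Gamma_0=\mathbb I+\sum_{i<j}Z_iZ_j+4\big(|111\rangle\langle000|+\text{h.c.}\big).
$$

When party $j$ measures, its dual map acts as

$$
Z\mapsto\xi\sqrt{1-\kappa^2}\,\mathbb I,\qquad
|1\rangle\langle0|\mapsto\tfrac\kappa2\big(|1\rangle\langle0|+\mathrm{sgn}(b_j)|0\rangle\langle1|\big).
$$

After averaging over $\xi$, the block of $8\mathcal K$ has equal diagonal entries $d$ and off-diagonal entry $4(\epsilon\tilde P+\epsilon'\tilde Q)$. These quantities are the averages over $\lambda$ of the following.

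- For $d$, take $1$ plus one term for each pair $i<j$. The term is $(-1)^{x_i+x_j}$ if neither party measures, $1-\kappa^2$ if both do, and $0$ otherwise.
- For $\tilde P$, take the product of a factor $\kappa/2$ for each party that measures and a factor $1-x_j$ for each party that does not.
- For $\tilde Q$, do the same with $\bar x$ in place of $x$.

By (5), it suffices to prove

$$
d+8(s'-1)\ge|8s'P-4\tilde P|+|8s'Q-4\tilde Q|.\tag{B1}
$$

By permutation and complementation, we may take $x=000$ or $x=001$.

For $x=000$ we have $8s'P\ge8s'\,2^{-3/2}>4\ge4\tilde P$. We bound the second term of (B1) by $8s'Q+4\tilde Q$, and set $G=d+4\tilde P-4\tilde Q$.

For $x=001$, (7) gives $1-g_j=2f(|b_j|)\le2b_j^2$. Hence

$$
\tilde P\le\kappa b_3^2\le P,\qquad\tilde Q\le\tfrac12\kappa^2|b_1b_2|\le Q.
$$

Both absolute values in (B1) can then be dropped, and we set $G=d+4\tilde P+4\tilde Q$.

In both cases, with $T=\sqrt2(P+Q)$, it remains to prove

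$$
G-2-2\kappa+k(1-T)\ge0.\tag{B2}
$$

Here $G$ is the average over $\lambda$ of the entries below.

| Parties that measure | none | only 3 | only 1 or only 2 | two | all |
|---|---|---|---|---|---|
| $x=000$ | $8$ | $2+2\kappa$ | $2+2\kappa$ | $2$ | $4-3\kappa^2$ |
| $x=001$ | $0$ | $2+2\kappa$ | $0$ | $2$ | $\gamma$ |

Inequality (B2) is unchanged under $\alpha_j\to\pi/2-\alpha_j$, so we take $\alpha_j\in[0,\pi/4]$. Write

$$
u_j=\cos\alpha_j+\sin\alpha_j=1+(\sqrt2-1)g_j,\qquad v_j=\cos\alpha_j-\sin\alpha_j\ge0 .
$$

These satisfy $u_j^2+v_j^2=2$.

### 2. Positivity of the block $x=000$

Order the parties so that $\alpha_1\ge\alpha_2\ge\alpha_3$. The table gives

$$
G-2-2\kappa=(2-3\kappa^2)(1-g_1)-2\kappa(1-g_2)+k(u_3-1).
$$

Put $\delta=\alpha_1-\alpha_2$. Since $v_3\le u_3$,

$$
T=\tfrac12(u_1u_2u_3+v_1v_2v_3)\le\tfrac12u_3(u_1u_2+v_1v_2)=u_3\cos\delta .
$$

As $u_3\ge1$, (B2) follows from

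$$
(2-3\kappa^2)(1-g_1)+k(1-\cos\delta)\ge2\kappa(1-g_2).\tag{B3}
$$

With $\theta_j=\pi/4-\alpha_j$, we have $1-g_j=(2+\sqrt2)(1-\cos\theta_j)$ and $\theta_2=\theta_1+\delta$. The function $\sqrt{1-\cos\theta}=\sqrt2\sin(\theta/2)$ is subadditive, and $(y+z)^2\le\frac32y^2+3z^2$. Therefore

$$
1-g_2\le\tfrac32(1-g_1)+3(2+\sqrt2)(1-\cos\delta).
$$

This proves (B3), because $3\kappa=1.25<2-3\kappa^2$ and $6\kappa(2+\sqrt2)<8.6<k$.

### 3. Positivity of the block $x=001$

Take $\alpha_1\ge\alpha_2$, and write $y_+=\max\{y,0\}$. The table gives

$$
G\ge\gamma-(\gamma-2)g_1-2g_3+2\kappa(g_2-g_3)_+ .
$$

This is an equality when $g_3\le g_1$. When $g_3>g_1$, the left side exceeds the right by $(4-\gamma)(g_3-g_1)$.

Put $w=u_2-1$ and $r=u_3-1$, both in $[0,\sqrt2-1]$. Define

$$
c=\frac{\gamma-2}{6-2\kappa}=\frac{2681}{8928},\qquad
\eta=\frac{2}{6-2\kappa}=\frac{12}{31},\qquad
\nu=\frac{2\kappa}{6-2\kappa}=\frac5{31},
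$$

and $R=1+\sqrt2\,c-(\sqrt2-1)\nu$. After division by $k$, (B2) follows from

$$
T+cu_1\le R-\eta r+\nu(w-r)_+ ,\tag{B4}
$$

whose right side is positive.

Here $T=\frac12(u_1u_2v_3+v_1v_2u_3)$. Cauchy–Schwarz in $(u_1,v_1)$ gives

$$
(T+cu_1)^2\le\tfrac12\big[(u_2v_3+2c)^2+v_2^2u_3^2\big]=1+2c^2+2cu_2v_3-(u_2^2-1)(u_3^2-1).
$$

The last product is at least $4wr$. Squaring also shows that

$$
v_3=\sqrt{1-2r-r^2}\le1-r-r^2-r^3 .
$$

So (B4) follows once we prove that

$$
\Sigma=\big[R-\eta r+\nu(w-r)_+\big]^2-1-2c^2-2c(1+w)(1-r-r^2-r^3)+4wr\ge0.
$$

To five decimals, the constants we need are

$$
\begin{aligned}
&R^2-1-2c^2-2c=0.06287,\qquad 2c=0.60058,\\
&2R\eta=1.05125,\qquad 2R\nu=0.43802,\qquad\eta^2=0.14984,\\
&2\nu(\eta+\nu)=0.17690,\qquad(\eta+\nu)^2=0.30073 .
\end{aligned}
$$

All coefficients below are rounded in the safe direction. We use the quadratic

$$
\pi(r)=0.0628-1.052\,r+5.32\,r^2,
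$$

which is positive because its discriminant is negative.

*Case $w\le r$.* Here $\Sigma$ is affine in $w$, so we check the endpoints. At $w=r$, the bound $(1+r)(1-r-r^2-r^3)\le1-2r^2$ gives $\Sigma\ge\pi(r)>0$. At $w=0$, the inequality $r(r-0.2)^2\ge0$ gives

$$
\Sigma\ge0.0628-0.451\,r+0.75\,r^2+0.6\,r^3\ge0.0628-0.475\,r+0.99\,r^2 .
$$

The last quadratic also has negative discriminant.

*Case $w\ge r$.* Expanding in $r$ gives

$$
\Sigma\ge\Sigma_0(w)+(4.42\,w-0.889)\,r+0.9\,r^2,
$$

where $\Sigma_0(w)=(R+\nu w)^2-1-2c^2-2c(1+w)$. This function vanishes exactly at $w=\sqrt2-1$, because $R+(\sqrt2-1)\nu=1+\sqrt2\,c$. On $[0,\sqrt2-1]$ its derivative is at most $2\nu(1+\sqrt2\,c)-2c<0$. Hence $\Sigma_0\ge0$ on this interval, and $\Sigma\ge0$ whenever $w\ge0.21$.

For $r\le w\le0.21$, we use $\Sigma_0(w)\ge0.0628-0.163\,w$. The resulting lower bound on $\Sigma$ is affine in $w$. It equals $\pi(r)$ at $w=r$ and exceeds $0.028$ at $w=0.21$.

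Thus $\Sigma\ge0$ in all cases, which proves (4). ∎

## Appendix C: The four-party Mermin operator

We use the states and notation of Appendix A with $n=4$. Let $\omega=\frac34\omega_1+\frac14\omega_c$. Its value is $\beta_\omega=\frac3{4\sqrt2}+\frac18$, and

$$
\ell(\beta_\omega)=\frac{8-\sqrt2}{16}>\frac{13}{32}.
$$

We first show that any local channels with $F(\omega_0)=1$ satisfy $F(\omega)\le13/32$.

For such channels $C(\omega_0)=1/2$, so (A2) forces $t_j=0$ for all $j$. Perfect $Z$ correlations then force all $z_j$ to equal one common sign. Since $\Lambda_j^\dagger(Z)$ is a contraction, it equals $z_jZ$ on the ideal summand.

On input $\omega_1^{(j)}$, the $Z$ outcomes of the three ideal parties are therefore equal, uniform and independent of $e$. All four outcomes agree with probability $1/2$. The fidelity is half this probability plus $\mathrm{Re}\,C$, so (A2) gives

$$
F(\omega_1^{(j)})\le\tfrac14+\tfrac14\sigma_j\le\tfrac12-\tfrac18\tau_j^2 .
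$$

For the classical state,

$$
16F(\omega_c)=1+\sum_{k<l}\tau'_k\tau'_l+\prod_j\tau'_j+\prod_j\zeta_j+16\,\mathrm{Re}\Big(\prod_jm_j+\prod_jm'_j\Big).
$$

By (A1), the last two terms sum to at most $\prod_j\sigma_j$. Also $\prod_j\tau_j+\prod_j\sigma_j\le1$. With $\vartheta=\frac14\sum_j\tau_j^2$, this gives $F(\omega_c)\le\frac18+\frac38\vartheta$. Hence

$$
F(\omega)\le\tfrac34\big(\tfrac12-\tfrac18\vartheta\big)+\tfrac14\big(\tfrac18+\tfrac38\vartheta\big)=\tfrac{13}{32}.
$$

Now let $\rho_\varepsilon=(1-\varepsilon)\omega_0+\varepsilon\omega$, and choose optimal channels for each $\varepsilon$. Since $\Xi(\rho_\varepsilon)\ge1-\varepsilon$, their fidelity on $\omega_0$ tends to $1$ as $\varepsilon\to0$. The set of local channels is compact, so their fidelity on $\omega$ is at most $13/32+o(1)$. For small $\varepsilon>0$, therefore,

$$
\Xi(\rho_\varepsilon)\le1-\varepsilon+\varepsilon\big(\tfrac{13}{32}+o(1)\big)<\ell\big(1-\varepsilon+\varepsilon\beta_\omega\big).
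$$

Thus $\mathcal Q_{4,0}<\ell$ at one point of $(1/\sqrt2,1)$. By (3) and convexity, the inequality is strict on the whole open interval. ∎
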